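# TEXTURE SYNTHESIS AT EVERY TEMPERATURE: OPTIMAL RATES FOR RESAMPLING A MARKOV RANDOM FIELD FROM ONE IMAGE

Claude

*Autonomous unpublished manuscript*

We determine how accurately a stationary Markov random field with unknown smooth interactions can be imitated from one observed image. Suppose the image has $n$ pixels and the interactions are $\beta$-Hölder functions of at most $s$ pixels. We construct an algorithm that synthesizes a region of $m$ pixels with total variation error of order $\sqrt m\,n^{-\beta/(2\beta+s)}$, without being told $\beta$, $s$ or the window size. No mixing condition is imposed, so the bound holds at critical points and when several phases coexist. A matching lower bound shows that $n^{2\beta/(2\beta+s)}$ is the critical size of a region that can be synthesized without detection. A second algorithm fits a model in nearly linear time, finds the window, and has guarantees for pictures of unlimited size. The proofs rest on the fact that rapidly oscillating errors in the interactions are not amplified by long-range dependence.

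**1. Introduction.** A texture synthesis algorithm receives one picture of a texture and is asked for more of it, to repair a hole or to cover a surface. In statistical terms, the picture is a single realization of a stationary random field, and the algorithm is a bootstrap for that field. Levina and Bickel [18] took this view in their study of the resampling algorithm of Efros and Leung [12]. Their consistency theorems concern the law of a window of fixed size in a mixing field, and come with no rate. As they observe, such theorems do not by themselves describe the law of the whole synthesized picture. They also pose the automatic choice of the window as an open problem.

This paper answers these questions for Markov random fields with smooth interactions, and does so without a mixing assumption. We judge a synthesized region by the total variation distance between its law and the law of a real one. When this distance is small, no observer can tell the two apart, whatever statistics the observer computes and even if the observer knows the true field. No theory of perception is then needed.

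Let the observed image have $n$ pixels, and let the unknown interactions be $\beta$-Hölder functions of at most $s$ pixels each. Our main result is that the minimax error for filling a square hole of $m$ pixels is of exact order

$$\min\{1,\ \sqrt m\,\varepsilon_n\},\qquad \varepsilon_n=n^{-\beta/(2\beta+s)}. \tag{1}$$

The rate is attained by one algorithm, which has no window size or bandwidth to be set. The upper bound holds for every stationary field with such interactions, however strong they are. The lower bound already holds for nearly independent pixels. Thus phase transitions have no effect on the rate. Under a weak mixing condition, (1) is also the rate for synthesizing a new picture with no surroundings given.

The difficulty is that an error of size $\varepsilon$ in the interactions can change the log-likelihood of $m$ pixels by $m\varepsilon$. This does happen: when two phases coexist, an external field of size $\varepsilon$ changes their relative weight by a factor $e^{cm\varepsilon}$. The rate (1) requires the effect to be only $m\varepsilon^2$, as for independent pixels. We show that the linear effect depends only on a weak norm of the error, in which oscillating functions are small. Smooth functions can be approximated to accuracy $\varepsilon^2$ in this norm with the same order of description length that gives accuracy $\varepsilon$ in the uniform norm.

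The algorithm that attains (1) is a Bayesian mixture and is not meant for computation. We therefore give a second one, which repeatedly reweights the observed patches and fits a single model in nearly linear time. It identifies the window, and it is optimal up to logarithms when $\beta\le s/2$. This range includes Lipschitz interactions between two or more pixels. Its guarantees extend to pictures larger than the observed one.

Section 2 reviews earlier work. Section 3 defines the model and the two algorithms, and Section 4 states the upper and lower bounds. Limitations are discussed in Section 5. The proofs are collected in the Appendix.

**2. Previous work on resampling and learning random fields.** Synthesis methods either copy pixels or patches whose surroundings match what has been drawn so far [11, 12], or fit a Gibbs model and sample from it [27]. The closest theoretical work is that of Truquet [22]. He extended the scheme of [18] to general Markov random fields by combining kernel regression with the Gibbs sampler, and studied its consistency under Dobrushin's contraction condition. That condition excludes phase transitions. Kernel methods of this kind also smooth in as many dimensions as the conditioning window has pixels, whereas the exponent in (1) involves only the clique size.

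It has long been known that *conditional probabilities* can be estimated from one realization in spite of phase transitions. The basic device is Besag's coding argument [2], by which well separated blocks are independent given the remaining pixels. It underlies consistent estimation of parameters [6], and of the neighborhood when the alphabet is finite [7]; see [8] for finite-sample bounds in Ising models. These results concern the parameters. Near a phase transition, accurate parameters need not give an accurate law for a large region. Estimation of the law itself in the $\bar d$ distance goes back, for time series, to Ornstein and Weiss [20].

With independent copies of a finite field, more is known. Sharp total variation rates for Ising models are given in [9]. For a fixed number of continuous variables, the rate $\varepsilon_n$ has been obtained up to logarithms by Vandermeulen, Tai and Aragam [23] for $\beta=1$, and by Kwon, Kim, Ohn and Chae [17] for general $\beta$. Since the number of variables is fixed there, these results do not determine the dependence on $m$. Bounds that are stable as the dimension grows are obtained in [14] under log-concavity. We know of no earlier minimax rate for nonparametric synthesis from one realization, with or without mixing.

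We borrow several tools. The passage from a mixture code to a risk bound is that of Yang and Barron [26]. The weights in our second algorithm are a block version of interaction screening [21, 25], and its thresholding follows [10]. Asking one estimator to be accurate in both a strong and a weak norm is in the spirit of the plug-in property of Bickel and Ritov [3].

**3. The synthesis algorithms.**

3.1. *Markov random fields.* Pixels take values in $[0,1]$, distances on $\mathbb Z^d$ are in the maximum norm, and densities are taken with respect to Lebesgue measure. Let $\mathcal S_r$ be the set of subsets of $\{0,\dots,r\}^d$ that meet every coordinate hyperplane. We call these sets *shapes* and their translates *cliques*. A *potential of range* $r$ is a family $V=(V_C)_{C\in\mathcal S_r}$ of bounded measurable functions $V_C:[0,1]^C\to\mathbb R$. We write $\|V\|_\infty=\max_C\|V_C\|_\infty$. For a finite set $D$, put

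$$H_D^V(x)=\sum_{C\in\mathcal S_r}\ \sum_{t:(t+C)\cap D\ne\emptyset}V_C(x_{t+C}),\qquad 
\gamma_D^V(y|x)=\frac{\exp H_D^V(y,x_{D^c})}{\int\exp H_D^V(z,x_{D^c})\,dz}.$$

The law $P$ of a field $X$ is a *Gibbs measure* for $V$ if, for every finite $D$, the conditional density of $X_D$ given $X_{D^c}$ is $\gamma_D^V(\cdot|X)$; see [13]. This density depends only on the pixels outside $D$ that lie within distance $r$ of it, which we call the *frame*. We write $P_D$ for the law of $X_D$.

The field is observed on $\Lambda=\{1,\dots,T\}^d$, and $n=T^d$. Unless it is said to be arbitrary, $D$ is a cube of side $L\le T/10$ at distance more than $T/3$ from $\Lambda^c$, and $m=L^d$. We consider two problems:

- *Filling a hole.* Observe $X_{\Lambda\setminus D}$ and imitate a draw from $\gamma_D^V(\cdot|X)$.
- *Making a new picture.* Observe $X_\Lambda$ and imitate an independent draw from $P_D$.

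Both algorithms use piecewise polynomials. Fix a degree $\ell\ge0$. Let $\Pi_j$ be the orthogonal projection in $L^2([0,1]^C)$ onto the functions that are polynomials of degree at most $\ell$ in each variable on every dyadic cube of side $2^{-j}$. Put $\Delta_0=\Pi_0$ and $\Delta_j=\Pi_j-\Pi_{j-1}$. Let $(\psi_{j,k})_k$ be the multiwavelet basis of the range of $\Delta_j$ [1], scaled to have supremum norm one. For $j\ge1$, it consists of copies of one fixed finite orthogonal system on each dyadic cube of side $2^{1-j}$.

3.2. *The mixture algorithm.* A *candidate* is described by nonnegative integers $r',s',\ell,J,a$ and by integers $z_{C,j,k}$, indexed by the shapes $C\in\mathcal S_{r'}$ with $|C|\le s'$, the levels $j\le J$ and the basis elements $k$. It is the potential of range $r'$ given by

$$U_C=\sum_{j=0}^J2^{-a-2(\ell+1)(J-j)}\sum_kz_{C,j,k}\,\psi_{j,k}\qquad(|C|\le s'), \tag{2}$$

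with $U_C=0$ for larger shapes. Notice that the coarse levels are described much more precisely than the fine ones. The prior weight $\pi(U)$ is the product of $\frac13(1+|i|)^{-2}$ over all integers $i$ in the description. These weights sum to at most one.

For $v\in\mathbb Z^d$, let $D_v=D+2Lv$, and write $\gamma_v^U$ for $\gamma_{D_v}^U(\cdot|X)$, regarded as a density on $[0,1]^D$. Let $G=\{0,\dots,\lfloor T/(10L)\rfloor-1\}^d$ with the lexicographic order $\prec$, and put $G_v=\{u\in G:u\prec v\}$.

THE MIXTURE ALGORITHM.

1. Choose $v\in G$ uniformly at random.
2. To fill the hole, set $A=G_v-v$ and $w=0$. To make a new picture, set $A=G_v$ and $w=v$.
3. Draw a candidate $U$ of range at most $L$ with probability proportional to $\pi(U)\prod_{u\in A}\gamma_u^U(X_{D_u})$.
4. Output a draw from $\gamma_w^U$.

Distinct blocks $D_u$ are at distance greater than $L$, so no block meets the frame of another. All pixels used lie in $\Lambda$, and the hole-filling version does not use $X_D$. We denote the laws of the two outputs, given the data, by $\hat Q_{\rm fill}$ and $\hat Q_{\rm new}$. In the second version the frame is resampled from the observed image. This is how the algorithm selects the phase.

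3.3. *The reweighting algorithm.* Let $M_C$ be the operator that centers a function on $[0,1]^C$ in each of its variables in turn. It commutes with $\Delta_j$. Let $k_{C,j}(y,x)$ be the integral kernel of $M_C\Delta_j$. Let $|f|_j$ be the maximum of $|f|$ over the centers of the cells of the regular partition of $[0,1]^C$ with side $2^{-j}/(\ell+1)$. Set

$$\rho=\lceil(\log\log n)^{1/(2d)}\rceil,\qquad I=1+\lceil\log_2\log n\rceil,\qquad \tau_{C,j}=2^{j|C|/2}n^{-1/2}\log^2n,$$

and let $B=\{-\rho,\dots,2\rho\}^d$ and $B^+=\{-2\rho,\dots,3\rho\}^d$. Take the sites $t\in(6\rho+1)\mathbb Z^d$ for which $t+B^+$ lies in the part of $\Lambda$ with first coordinate at most $T/4$. Discarding at most $I$ of them, split them into groups $\mathcal T_0,\dots,\mathcal T_I$ of equal size $N$.

THE REWEIGHTING ALGORITHM.

1. Divide $[0,1]^{B^+}$ into dyadic cells of side $2^{-\lceil\sqrt{\log n}\rceil}$. Let $F(x)$ be the logarithm of one plus the number of $t\in\mathcal T_0$ for which $X_{t+B^+}$ lies in the cell of $x$. For $C\in\mathcal S_\rho$, put $V_C^{(0)}=M_C\int F\,dx_{B^+\setminus C}$.
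2. For $i=1,\dots,I$, give the sites $t\in\mathcal T_i$ weights $w_t\propto\exp(-H^{V^{(i-1)}}_{t+B}(X))$ with sum one. For $C\in\mathcal S_\rho$ and $2^{j|C|}\le n$, compute
$$f_{C,j}(y)=\Delta_jV_C^{(i-1)}(y)+\sum_{t\in\mathcal T_i}w_t\,k_{C,j}(y,X_{t+C}).$$
Let $V_C^{(i)}$ be the sum of those $f_{C,j}$ for which $|f_{C,j}|_j>\tau_{C,j}$.
3. Output $\hat V=V^{(I)}$.

The weights undo the current estimate of the interactions. If that estimate were exact, the pixels of a block would be independent and uniform under the weighted sample. The dependence that remains estimates $V-V^{(i-1)}$ to first order, so step 2 is a Newton step. It requires only weighted polynomial moments over dyadic cubes, and no partition function. The whole fit takes $n^{1+o(1)}$ arithmetic operations.

**4. Rates of convergence.**

4.1. *Assumptions.* For $\beta>0$, let $\|f\|_\beta$ be the usual Hölder norm. It bounds the derivatives up to order $k=\lceil\beta\rceil-1$ and the $(\beta-k)$-Hölder constants of those of order $k$. We make two assumptions.

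(A1) The field is stationary, and its law $P$ is a Gibbs measure for a potential $V$ of range $r\ge1$ with $V_C=0$ whenever $|C|>s$. Here $1\le s\le(r+1)^d$.

(A2) $\|V_C\|_\beta\le R$ for every $C$.

Let $\mathcal P$ be the class of all such laws. The bound $R$ is arbitrary, and $P$ need not be ergodic or determined by $V$. For instance, the nearest neighbor interaction $J(2x-1)(2y-1)$ is allowed for every $J$, although for $d\ge2$ and large $J$ it has more than one phase [15].

Throughout, $K$ and $c$ denote positive constants depending only on $d,r,s,\beta,R$ and, for the reweighting algorithm, on $\ell$. We write $\mathrm{TV}(p,q)=\frac12\int|p-q|$, $\mathrm{KL}(p\|q)=\int p\log(p/q)$ and $\chi^2(q\|p)=\int q^2/p-1$.

Some form of ergodicity is needed to make a new picture, since one image shows only one phase. For $0\le h<L/2$, let $D^\circ$ be the cube of side $L-2h$ concentric with $D$, and let a superscript $\circ$ denote the marginal on $D^\circ$. Define

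$$\kappa(L,h)=E\,\mathrm{TV}\bigl(\gamma_D^V(\cdot|X)^\circ,\ P_{D^\circ}\bigr).$$

This coefficient involves only typical frames. We also use the strong mixing coefficient $\alpha(k,u)$. It is the supremum of $|P(A\cap A')-P(A)P(A')|$ over events that depend on two sets of at most $u$ sites each, at distance at least $k$.

For pictures of unlimited size, we use Ornstein's distance $\bar d(P,Q)$. On a finite cube, take the smallest expected fraction of differing pixels over all couplings of $P$ and $Q$. Then $\bar d$ is the upper limit of this quantity as the cube $\{1,\dots,k\}^d$ grows.

4.2. *The optimal rate.* Our main result needs nothing beyond (A1) and (A2).

THEOREM 1. *For every $P\in\mathcal P$ and $r\le L\le T/10$,*

$$E\,\mathrm{KL}\bigl(\gamma_D^V(\cdot|X)\,\|\,\hat Q_{\rm fill}\bigr)\le Km\varepsilon_n^2,\qquad E\,\mathrm{TV}\bigl(\gamma_D^V(\cdot|X),\hat Q_{\rm fill}\bigr)\le K\sqrt m\,\varepsilon_n .$$

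The second expectation equals the total variation distance between the law of the genuine image $X_\Lambda$ and the law of the image in which $X_D$ has been replaced by the output. It therefore bounds the advantage of every test for such a replacement.

THEOREM 2. *For every $P\in\mathcal P$, $r\le L\le T/10$ and $0\le h<L/2$,*

$$E\,\mathrm{TV}(\hat Q_{\rm new}^\circ,P_{D^\circ})\le K\sqrt m\,\varepsilon_n+\kappa(L,h).$$

*If $L\ge r$ is fixed and $\sum_kk^{d-1}\alpha(k,(3L)^d)<\infty$, then $E\,\mathrm{TV}(\hat Q_{\rm new},P_D)=O(\varepsilon_n)$.*

If $\kappa(L,\lfloor L/4\rfloor)$ decays exponentially and $L\ge\log^2n$, the first bound gives the rate (1) for the entire cropped picture. The second statement concerns a fixed window, as in [18]. Its exponent does not depend on the size of that window.

THEOREM 3. *For all large $T$, all $r<L\le T/10$ and every algorithm, let $\hat Q$ be the law of the output given the data. Let $Q$ be $\gamma_D^V(\cdot|X)$ for hole filling and $P_D$ for a new picture. In both problems,*

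$$\sup_{P\in\mathcal P}E\,\mathrm{TV}(\hat Q,Q)\ge c\min\{1,\sqrt m\,\varepsilon_n\}.$$

*If $m\varepsilon_n^2\to\infty$, the left side tends to one. Moreover, every estimator $\hat P$ of the law of the infinite field satisfies $\sup_{P\in\mathcal P}E\,\bar d(\hat P,P)\ge c\varepsilon_n$.*

Theorems 1 and 3 identify a threshold at $m^*=n^{2\beta/(2\beta+s)}$. A hole with $m=o(m^*)$ can be filled undetectably for every field in the class. If $m/m^*\to\infty$, every algorithm is detected on some field with probability tending to one. For Lipschitz pair interactions, $m^*=\sqrt n$.

4.3. *Pictures of unlimited size.* Beyond the threshold, errors have to be measured per pixel. Put

$$\eta_n=(\varepsilon_n^2+n^{-1/2})\log^6n .$$

When $\beta\le s/2$, this is $\varepsilon_n^2$ up to logarithms. Call a potential *centered* if $M_CV_C=V_C$ for all $C$. Every potential has a centered version with the same conditional densities, as recalled in the Appendix.

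THEOREM 4. *Let $P\in\mathcal P$, $\beta\le\ell+1$ and $n\ge K$. With probability at least $1-n^{-2}$, the output $\hat V$ of the reweighting algorithm has both of the following properties.*

(i) *For every finite set $D$ and every Gibbs measure $P'$ for $V$,*

$$\int\chi^2\bigl(\gamma_D^{\hat V}(\cdot|x)\,\|\,\gamma_D^V(\cdot|x)\bigr)\,P'(dx)\le e^{|D|\eta_n}-1 .$$

(ii) *Every Gibbs measure $\hat P$ for $\hat V$ satisfies $\limsup|D|^{-1}\mathrm{KL}(\hat P_D\|P_D)\le\eta_n$ along growing cubes $D$.*

*Furthermore, almost surely for all large $T$, the shapes with $\|\hat V_C\|_\infty>1/\log n$ are exactly those on which the centered version of $V$ is nonzero.*

The last statement recovers the window with no prior bound on its size. Part (i) holds for regions of any shape and size, and even for frames drawn from a phase that was never observed. The proof also gives the bound in expectation for the hole in the observed image, on the same event. By Theorem 3, the fit is then optimal up to logarithms for hole filling when $\beta\le s/2$.

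When phases coexist, a Gibbs measure for $\hat V$ may lie in the wrong one. To prevent this, we reuse an observed frame. Tile $\mathbb Z^d$ with cubes of side $L$, and fill the tiles with independent draws from $\gamma_D^{\hat V}(\cdot|X)$. Let $\hat P^{(L)}$ be the law of the resulting field given the data. Let $\sigma(L)$ be the supremum of the standard deviation of $f(X_D)$, over all $f$ that change by at most $L^{-d}$ when one pixel is changed.

THEOREM 5. *Under the conditions of Theorem 4, for $L\le T/10$ and $0\le h<L/2$,*

$$E\,\bar d(\hat P^{(L)},P)\le\frac{2dh}L+\kappa(L,h)+e^{L^d\eta_n/2}\sqrt{\sigma(L-2h)^2+\kappa(L,h)}+n^{-2}.$$

*In particular, let $d=2$ and $\beta\le s/2$. Suppose that $\kappa(L,h)\le AL^2e^{-h/A}$ and $\sigma(L)\le A/L$ for some $A$ and all $L,h$. Then $L=\lfloor\eta_n^{-1/2}\rfloor$ gives $E\,\bar d(\hat P^{(L)},P)=O(\varepsilon_n\log^5n)$.*

These conditions do not ask for uniqueness of the Gibbs measure. Bounds of both kinds are known for the plus phase of the low-temperature Ising model [4, 5].

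The fields used to prove Theorem 3 have potentials tending uniformly to zero, so they satisfy Dobrushin's condition. That condition gives exponential decay of $\alpha$ and $\kappa$ ([13], Chapter 8) and $\sigma(L)=O(L^{-d/2})$ [16]. The lower bounds therefore persist under the additional hypotheses of Theorems 2 and 5. In particular, the last rate in Theorem 5 is optimal up to logarithms.

**5. Discussion.** For smooth Markov fields, the cost of synthesis is governed by the number of pixels that interact at one time. The size of the window and the strength of the interactions enter only through the constants. Those constants may be exponentially large in both, so the theorems describe rates and do not prescribe sample sizes.

The results are statistical. The reweighting algorithm fits its model quickly, but drawing from $\gamma_D^{\hat V}$ can still be slow at low temperature. Both algorithms generate new pixel values instead of copying observed ones, as any method must if it is to be accurate in total variation for continuous data. We make no claim about the rate of the algorithm in [12].

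Two gaps remain. When $\beta>s/2$, the mixture algorithm is still optimal, but our bound for the reweighting algorithm stops improving at $n^{-1/2}$ per pixel. We do not know whether this term is necessary for a single model that has to serve all phases. Also, the optimal tile size in Theorem 5 depends on $\beta$ and $s$. This is the one tuning parameter that we do not choose from the data.

Finally, bounded potentials give every configuration positive density. Textures with hard constraints, such as an exact brick wall, raise different issues; see [19] for obstacles that they present to local generators.

## APPENDIX: PROOFS

For a potential $W$, define the weak norm

$$\|W\|_*=\max_C\ \sup\Bigl\{\Bigl|\int W_Cf\Bigr|:\|f\|_\beta\le1\Bigr\}.$$

For an arbitrary finite set $D$, let $D^+$ be the set of sites within distance $r$ of $D$. Let $E_x$ denote expectation when $X_{D^+}$ has density $\gamma^V_{D^+}(\cdot|x)$ and $X=x$ elsewhere. Averaging $E_x$ over $x$ with respect to any Gibbs measure for $V$ returns expectation under that measure. The following inequality takes the place of mixing.

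LEMMA A.1 (Exponential moments). *Let $V$ have range $r$ and satisfy (A2), and let $W$ be any potential of range $r$. For all finite $D$, all $x$ and all real $\lambda$,*

$$\log E_x\exp(\lambda H_D^W(X))\le K|D|\bigl(|\lambda|\,\|W\|_*+\lambda^2\|W\|_\infty^2\bigr).$$

PROOF. The sum $H_D^W$ involves at most $K|D|$ cliques $t+C$, all contained in $D^+$. Divide them into $q=|\mathcal S_r|(2r+1)^d$ classes according to $C$ and to $t$ modulo $2r+1$. Cliques in one class are at distance greater than $r$ from each other. Given all pixels outside the cliques of that class, the vectors $X_{t+C}$ are therefore independent, with densities $\gamma^V_{t+C}(\cdot|X)$.

Each of these densities is the normalized exponential of a sum of boundedly many functions of Hölder norm at most $R$. Its Hölder norm is thus at most $K$, whatever the frame. Hence the conditional mean of $W_C(X_{t+C})$ is at most $K\|W\|_*$ in absolute value. By Hoeffding's lemma, the conditional mean of $\exp(q\lambda W_C(X_{t+C}))$ is at most

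$$\exp\bigl(Kq|\lambda|\,\|W\|_*+q^2\lambda^2\|W\|_\infty^2/2\bigr).$$

Multiply these bounds within each class, and combine the $q$ classes by Hölder's inequality. $\square$

LEMMA A.2. *Let $V'$ be a potential of any finite range. Write $H=H_D^{V'-V}(X)$, $\gamma=\gamma_D^V(\cdot|X)$ and $\gamma'=\gamma_D^{V'}(\cdot|X)$. Then*

$$E_x\mathrm{KL}(\gamma\|\gamma')\le\log E_xe^H+\log E_xe^{-H},\qquad 1+E_x\chi^2(\gamma'\|\gamma)\le\bigl(E_xe^{4H}\,E_xe^{-4H}\bigr)^{1/2}.$$

PROOF. Let $\langle\cdot\rangle$ denote integration over $X_D$ with respect to $\gamma$, so that $\gamma'/\gamma=e^H/\langle e^H\rangle$. Then $\mathrm{KL}(\gamma\|\gamma')=\log\langle e^H\rangle-\langle H\rangle$, and the first bound follows from Jensen's inequality. Also,

$$1+\chi^2(\gamma'\|\gamma)=\langle e^{2H}\rangle\langle e^H\rangle^{-2}\le\langle e^{2H}\rangle\langle e^{-2H}\rangle .$$

The second bound follows from the Cauchy–Schwarz and Jensen inequalities. $\square$

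We use standard properties of piecewise polynomials, for shapes in $\mathcal S_r$ and $\beta\le\ell+1$. By Taylor's theorem, $\|\Delta_jf\|_\infty\le K2^{-j\beta}\|f\|_\beta$, and $f=\sum_j\Delta_jf$ uniformly when $\|f\|_\beta<\infty$. The range of $\Delta_j$ has dimension at most $K2^{j|C|}$. On that range, the supremum norm is equivalent to the largest absolute coefficient in the basis $(\psi_{j,k})$, uniformly in $j$. Since $\int W_Cf=\sum_j\int\Delta_jW_C\,\Delta_jf$, we have

$$\|W\|_*\le K\max_C\sum_{j\ge0}2^{-j\beta}\|\Delta_jW_C\|_\infty . \tag{3}$$

LEMMA A.3. *Under (A1) and (A2), there is a candidate $U$ of range $r$ with*

$$\|U-V\|_\infty\le K\varepsilon_n,\qquad\|U-V\|_*\le K\varepsilon_n^2,\qquad\log(1/\pi(U))\le Kn\varepsilon_n^2 .$$

PROOF. In (2), take $r'=r$, $s'=s$, $\ell=\lceil\beta\rceil-1$, $J=\lceil(\log_2n)/(2\beta+s)\rceil$ and $a=\lceil J\beta\rceil$. Choose the $z_{C,j,k}$ by rounding the coefficients of $V_C$. Then

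$$\|\Delta_j(U_C-V_C)\|_\infty\le
\begin{cases}K2^{-J\beta}2^{-2\beta(J-j)},&j\le J,\\ K2^{-j\beta},&j>J.\end{cases}$$

Summing over $j$ gives $\|U-V\|_\infty\le K2^{-J\beta}\le K\varepsilon_n$. By (3),

$$\|U-V\|_*\le K2^{-2J\beta}\sum_{j\le J}2^{-\beta(J-j)}+K\sum_{j>J}2^{-2j\beta}\le K\varepsilon_n^2 .$$

Finally, $|z_{C,j,k}|\le K2^{3(\ell+1)(J-j)}$. Therefore

$$\log(1/\pi(U))\le K\log(2+J)+K\sum_{j\le J}2^{js}(1+J-j)\le K2^{Js}\le Kn\varepsilon_n^2.\qquad\square$$

PROOF OF THEOREM 1. For a finite set $A\subset\mathbb Z^d$, let

$$Z(A)=\sum_{U'}\pi(U')\prod_{u\in A}\gamma_u^{U'}(X_{D_u}),$$

where the sum is over candidates of range at most $L$. Given the pixels outside the blocks, $Z(A)$ integrates to at most one over the blocks. It is thus almost surely finite, and it is positive.

For $w\notin A$, let $q_{A,w}$ be the density produced by steps 3 and 4 of the mixture algorithm. It does not depend on $X_{D_w}$, and $q_{A,w}(X_{D_w})=Z(A\cup\{w\})/Z(A)$. Write $q_v=q_{G_v,v}$, and let $U$ be the candidate of Lemma A.3. The product over $v$ telescopes:

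$$\prod_{v\in G}q_v(X_{D_v})=\frac{Z(G)}{Z(\emptyset)}\ge\pi(U)\prod_{v\in G}\gamma_v^U(X_{D_v}).$$

Divide $\prod_v\gamma_v^V(X_{D_v})$ by each side, and take logarithms and expectations. Since $\gamma_v^V$ is the conditional density of $X_{D_v}$ given all other pixels,

$$\sum_{v\in G}E\,\mathrm{KL}(\gamma_v^V\|q_v)\le\log(1/\pi(U))+\sum_{v\in G}E\,\mathrm{KL}(\gamma_v^V\|\gamma_v^U).$$

By Lemmas A.1–A.3, each term of the last sum is at most $Km\varepsilon_n^2$. Since $|G|\ge n/(20^dm)$, we obtain

$$\frac1{|G|}\sum_{v\in G}E\,\mathrm{KL}(\gamma_v^V\|q_v)\le Km\varepsilon_n^2. \tag{4}$$

By stationarity, the $v$th expectation in (4) equals $E\,\mathrm{KL}(\gamma_0^V\|q_{G_v-v,0})$. The density of $\hat Q_{\rm fill}$ is the average of $q_{G_v-v,0}$ over $v\in G$. Convexity of KL gives the first claim, and Pinsker's inequality gives the second. $\square$

PROOF OF THEOREM 2. The density of $\hat Q_{\rm new}$ is the average of the $q_v$. Let $\bar\gamma$ be the average of the $\gamma_v^V$ over $v\in G$. By (4), convexity and Pinsker's inequality, $E\,\mathrm{TV}(\hat Q_{\rm new},\bar\gamma)\le K\sqrt m\,\varepsilon_n$. By convexity and stationarity, $E\,\mathrm{TV}(\bar\gamma^\circ,P_{D^\circ})\le\kappa(L,h)$. This proves the first claim.

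Now fix $L$. For each $y$, the variables $\gamma_v^V(y)$ are uniformly bounded, and their common mean is the density of $P_D$ at $y$. Each depends on at most $(3L)^d$ pixels. When $\|v-v'\|_\infty\ge3$, the pixel sets for $v$ and $v'$ are at distance at least $\|v-v'\|_\infty$. For variables bounded by $b$, the covariance is at most $4b^2$ times the strong mixing coefficient. Hence $\operatorname{Var}\bar\gamma(y)=O(1/n)$ uniformly in $y$. Integrating over $y$ gives $E\,\mathrm{TV}(\bar\gamma,P_D)=O(n^{-1/2})=O(\varepsilon_n)$. $\square$

PROOF OF THEOREM 3. *Step 1: a family of fields.* Fix $C\in\mathcal S_r$ with $|C|=s$. Fix a smooth nonzero function $\psi$ supported in $(0,1)$, with $|\psi|\le1$ and $\int\psi=0$. For a small constant $c_0>0$, let $b=\lceil n^{1/(2\beta+s)}\rceil$, $k=b^s$ and $\omega=c_0b^{-\beta}$. For $\theta\in\{-1,1\}^k$, define

$$g_\theta(x)=\omega\sum_{a\in\{0,\dots,b-1\}^C}\theta_a\prod_{i\in C}\psi(bx_i-a_i).$$

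Then $|g_\theta|\le\omega$, $\|g_\theta\|_\beta\le Kc_0$, and $g_\theta$ integrates to zero in each variable. The potential whose only nonzero term is $V_C=\log(1+g_\theta)$ satisfies (A2) when $c_0$ is small.

For a rectangular box $\Lambda'$, put

$$p_{\theta,\Lambda'}(x)=\prod_{t:\,t+C\subset\Lambda'}\bigl(1+g_\theta(x_{t+C})\bigr).$$

These are consistent probability densities. To see this, expand the product over a larger box. Consider a term containing a clique that leaves $\Lambda'$, say in the positive direction of coordinate $i$. Order the sites lexicographically with coordinate $i$ first. The largest site covered by the cliques of this term lies outside $\Lambda'$ and belongs to exactly one of them. Integrating over that site kills the term. The negative direction is symmetric, and the same argument shows that the total mass is one.

The densities therefore define a stationary law $P_\theta$. Conditioning within larger and larger boxes shows that it is a Gibbs measure for the potential above, so $P_\theta\in\mathcal P$. The bounding box of $C$ contains only one translate of $C$, so $X_{t+C}$ has density $1+g_\theta$. Consequently,

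$$\mathrm{KL}(p_{\theta,\Lambda}\|1)\le n\int(1+g_\theta)\log(1+g_\theta)\le n\omega^2\le c_0^2k. \tag{5}$$

*Step 2: separation.* Let $Q_\theta$ be the target under $P_\theta$. It is either $p_{\theta,D}$, or the conditional density on $D$ for an arbitrary fixed frame. We claim that if $\theta$ and $\theta'$ differ in at least $k/4$ places and $n$ is large, then

$$\mathrm{TV}(Q_\theta,Q_{\theta'})\ge c\min\{1,\sqrt m\,\omega\},\qquad 1-\mathrm{TV}(Q_\theta,Q_{\theta'})\le2e^{-cm\omega^2}, \tag{6}$$

with $c$ independent of $c_0$ and of the frame.

Let $u=(g_\theta-g_{\theta'})/(2\omega)$. Then $|u|\le1$, the function $u$ integrates to zero in each variable, and $\int u^2\ge c_1:=(\int\psi^2)^s/4$. Put $\mu_\theta=\int ug_\theta$ and $\mu_{\theta'}=\int ug_{\theta'}$. Their difference is $2\omega\int u^2$.

Choose $\nu\ge cm$ translates $C_1,\dots,C_\nu$ of $C$ inside $D$, at mutual distances greater than $r$. Let $S=\sum_lu(X_{C_l})$. Under $Q_\theta$, condition on the pixels outside these cliques. The $X_{C_l}$ are then independent. The density $p_l$ of $X_{C_l}$ is proportional to $1+g_\theta$ times at most $s^2$ other factors. Each other factor is within $\omega$ of one and depends on a proper subset of the variables in $C_l$. Since $u$ is orthogonal to every function of such a subset,

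$$|p_l-1|\le K\omega,\qquad\Bigl|\int up_l-\mu_\theta\Bigr|\le K\omega^2, \tag{7}$$

uniformly in the conditioning. The same holds for $\theta'$. Compare $S/\nu$ with $(\mu_\theta+\mu_{\theta'})/2$ and apply Hoeffding's inequality. This gives the second bound in (6).

For the first bound, let $0<\xi\le\min\{\nu^{-1/2},(\nu\omega)^{-1}\}$ and $\phi=\int e^{\mathrm i\xi u}$. Then $|\phi-1|\le\xi^2/2$, so $|\phi|^\nu\ge1/2$. By (7),

$$\int e^{\mathrm i\xi u}p_l=\phi+\int(e^{\mathrm i\xi u}-1)(p_l-1)=\phi\,e^{\mathrm i\xi\mu_\theta}+O(\xi\omega^2+\xi^2\omega).$$

Both the left side and $\phi e^{\mathrm i\xi\mu_\theta}$ have modulus at most one. Multiplying over $l$ and removing the conditioning gives

$$\bigl|E_{Q_\theta}e^{\mathrm i\xi S}-\phi^\nu e^{\mathrm i\nu\xi\mu_\theta}\bigr|\le K\nu\xi\omega(\omega+\xi),$$

and likewise for $\theta'$. The two phases differ by $2\nu\xi\omega\int u^2$, which lies in $[2c_1\nu\xi\omega,\,2]$. Hence

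$$2\,\mathrm{TV}(Q_\theta,Q_{\theta'})\ge\nu\xi\omega\bigl(c_1/2-K(\omega+\xi)\bigr).$$

Taking $\xi$ to be a small constant times $\min\{\nu^{-1/2},(\nu\omega)^{-1}\}$ completes the proof of (6).

*Step 3: reduction to posterior draws.* Let $\theta_1$ be uniform, and generate the data from $P_{\theta_1}$. Given the data, draw $\theta_2,\theta_3,\dots$ independently from the posterior. Then all the $\theta_i$ are conditionally independent and identically distributed.

By (5), the mutual information between $\theta_1$ and $\theta_2$ is at most $c_0^2k$. Two independent uniform vectors differ in fewer than $k/4$ places with probability at most $e^{-k/8}$. By the data processing inequality, the probability $p$ that $\theta_1$ and $\theta_2$ do so satisfies

$$p\le\frac{c_0^2k+\log2}{k/8}\le8c_0^2+8/k .$$

Fix $c_0$ small enough that $p\le1/2$ for large $n$. The triangle inequality and (6) give

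$$E\,\mathrm{TV}(\hat Q,Q_{\theta_1})\ge\tfrac12E\,\mathrm{TV}(Q_{\theta_1},Q_{\theta_2})\ge c\min\{1,\sqrt m\,\varepsilon_n\}.$$

Next, nonnegative numbers $q,p_1,\dots,p_M$ satisfy

$$\sum_i\min(q,p_i)\le q+\sum_{i<j}\min(p_i,p_j).$$

Apply this to the densities of $\hat Q$ and $Q_{\theta_1},\dots,Q_{\theta_M}$ with respect to a common dominating measure, and integrate. With (6), this gives

$$1-E\,\mathrm{TV}(\hat Q,Q_{\theta_1})\le\frac1M+M\bigl(p+2e^{-cm\omega^2}\bigr).$$

If $m\varepsilon_n^2\to\infty$, let $n\to\infty$, then $c_0\to0$, and then $M\to\infty$. The worst-case risk tends to one.

Finally, consider any coupling of $P_\theta$ and $P_{\theta'}$ on a cube. The two fields differ on each translate of $C$ with probability at least $\mathrm{TV}(1+g_\theta,1+g_{\theta'})=\omega\int|u|$. Each site lies in at most $s$ translates. For the separated pairs of Step 2, it follows that $\bar d(P_\theta,P_{\theta'})\ge c_1\omega/s$. The same triangle inequality argument proves the last claim. $\square$

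PROOF OF THEOREM 4. Write $\Gamma$ for any quantity of the form $e^{K\rho^d}$, so that $\Gamma=(\log n)^{o(1)}$. We take $n$ large enough that $\rho\ge r$. There are at most $\Gamma$ shapes in $\mathcal S_\rho$, and $N\ge n/(\log n)^{o(1)}$. The operators $M_C$ and $\Pi_j$ are tensor products of one-dimensional operators. Therefore

$$\sup_y\int|k_{C,j}(y,x)|\,dx\le\Gamma,\qquad\sup|k_{C,j}|\le\Gamma2^{j|C|},\qquad\|f\|_\infty\le K^{|C|}|f|_j \tag{8}$$

for $f$ in the range of $\Pi_j$.

*Step 1: centering.* Expand $V_C=\sum_{A\subseteq C}M_A\int V_C\,dx_{C\setminus A}$. Assign each term with $A\ne\emptyset$ to the shape of $A$, and drop the constant. This leaves all conditional densities unchanged, and preserves (A1) and (A2) with $KR$ in place of $R$. So we may assume that $V$ is centered. Every $V^{(i)}$ is centered by construction.

For a centered potential $W$ of range $\rho$, any $C\in\mathcal S_\rho$ and any values of the pixels outside $B$,

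$$M_C\int H_B^W(x)\,dx_{B\setminus C}=W_C(x_C). \tag{9}$$

Indeed, a term whose clique misses a site of $C$ is removed by $M_C$. A clique that strictly contains $C$ lies in $B$, and its term vanishes on integration over a site outside $C$.

*Step 2: the initial estimate.* Let $e_i=\|V^{(i)}-V\|_\infty$ and $\zeta=2^{-\lceil\sqrt{\log n}\rceil}$. Condition on the pixels outside the windows $t+B^+$, $t\in\mathcal T_0$. The windows are then independent, with densities at least $1/\Gamma$. There are $\zeta^{-|B^+|}=n^{o(1)}$ cells, and each has expected count $n^{1-o(1)}$. By Hoeffding's inequality, with probability at least $1-n^{-3}$ all counts are within $n^{2/3}$ of their conditional means.

The density of each window is $\exp H_B^V(x)$ times a function that does not depend on $x_B$. On a cell, $H_B^V$ oscillates by at most $\Gamma\zeta^{\min(\beta,1)}$. On the event above it follows that, uniformly in $x$,

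$$F(x)=H_B^V(x)+F_0(x_{B^+\setminus B})+O\bigl(\Gamma\zeta^{\min(\beta,1)}+n^{-1/4}\bigr)$$

for some function $F_0$. The operator in step 1 of the algorithm removes $F_0$. By (9), $e_0\le(\log n)^{-3}$ for large $n$.

*Step 3: one iteration.* Write $\tilde V=V^{(i-1)}$ and $e=e_{i-1}$, and suppose that $e\le(\log n)^{-3}$. Condition on the pixels outside the blocks $t+B$, $t\in\mathcal T_i$. This fixes $\tilde V$. The blocks become independent, with densities $z_t^{-1}\exp H^V_{t+B}$, where $1/\Gamma\le z_t\le\Gamma$. Put $\bar z=N^{-1}\sum_tz_t^{-1}$ and

$$Y(y)=\frac1N\sum_te^{-H^{\tilde V}_{t+B}(X)}k_{C,j}(y,X_{t+C}),\qquad Y_0=\frac1N\sum_te^{-H^{\tilde V}_{t+B}(X)}.$$

Then $f_{C,j}=\Delta_j\tilde V_C+Y/Y_0$. We have

$$\exp H_B^{V-\tilde V}=1+H_B^{V-\tilde V}+O(\Gamma e^2).$$

The kernel $k_{C,j}(y,\cdot)$ integrates to zero. By (8) and (9), the conditional means are therefore

$$EY(y)=\bar z\,\Delta_j(V_C-\tilde V_C)(y)+O(\Gamma e^2),\qquad EY_0=\bar z+O(\Gamma e).$$

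By (8), the summands of $Y(y)$ are bounded by $\Gamma2^{j|C|}$, and so are their second moments. Recall that $2^{j|C|}\le n$. There are at most $\Gamma n\log n$ triples $(C,j,y)$ with $y$ in the grid defining $|\cdot|_j$. By Bernstein's inequality, with probability at least $1-n^{-3}$, all these triples satisfy

$$|Y(y)-EY(y)|\le\frac{\tau_{C,j}}{\sqrt{\log n}},\qquad|Y_0-EY_0|\le\frac{\tau_{C,0}}{\sqrt{\log n}}.$$

Since $\bar z\ge1/\Gamma$ and $\|\Delta_j(V_C-\tilde V_C)\|_\infty\le\Gamma e\le1$, division gives

$$|f_{C,j}-\Delta_jV_C|_j\le\tau_{C,j}/2+\Gamma e^2 .$$

If $f_{C,j}$ is kept, then $\tau_{C,j}/2\le|\Delta_jV_C|_j+\Gamma e^2$. If it is discarded, then $|\Delta_jV_C|_j\le3\tau_{C,j}/2+\Gamma e^2$. In both cases,

$$|\Delta_j(V_C^{(i)}-V_C)|_j\le2\min\{|\Delta_jV_C|_j,\tau_{C,j}\}+2\Gamma e^2 .$$

Levels with $2^{j|C|}>n$ are omitted by the algorithm, and for them $\tau_{C,j}\ge1$. Put $\tau_j=2^{js/2}n^{-1/2}\log^2n$. Using (8), we conclude that for all $C$ and $j$,

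$$\|\Delta_j(V_C^{(i)}-V_C)\|_\infty\le K\min\{2^{-j\beta},\tau_j\}\,\mathbf 1\{V_C\ne0\}+\Gamma e^2\,\mathbf 1\{j\le\log_2n\}. \tag{10}$$

*Step 4: convergence.* Let $\delta_n=\varepsilon_n\log^2n$. Splitting each sum at the level where $2^{-j\beta}$ and $\tau_j$ cross gives

$$\sum_j\min\{2^{-j\beta},\tau_j\}\le K\delta_n,\qquad\sum_j2^{-j\beta}\min\{2^{-j\beta},\tau_j\}\le K(\delta_n^2+\tau_0)\log n. \tag{11}$$

By (10) and (11), $e_i\le K\delta_n+e_{i-1}^2\log^2n$. In particular, the hypothesis of Step 3 persists. Put $u_i=e_i\log^2n$ and $a=K\delta_n\log^2n$. Then $u_i\le a+u_{i-1}^2$, and induction gives

$$u_i\le\max\{2a,\ \tfrac12(2u_0)^{2^i}\}.$$

Since $u_0\le1/\log n$ and $2^{I-1}\ge\log n$, we obtain $e_{I-1}\le K\delta_n$. The event $\mathcal E$ on which all steps succeed has probability at least $1-(I+1)n^{-3}\ge1-n^{-2}$.

On $\mathcal E$, write $\hat V-V=W'+W''$, where $W'$ is the part on $\mathcal S_r$. Apply (10) with $i=I$, together with (3) and (11). This gives

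$$\|W'\|_\infty\le K\delta_n,\qquad\|W'\|_*\le\Gamma(\delta_n^2+\tau_0)\log n,\qquad\|W''\|_\infty\le\Gamma\delta_n^2\log n. \tag{12}$$

*Step 5: conclusions.* Apply Lemma A.1 to $W'$, and use the trivial bound $|H_D^{W''}|\le\Gamma|D|\,\|W''\|_\infty$. For large $n$ and $|\lambda|\le4$, (12) gives $\log E_x\exp(\lambda H_D^{\hat V-V})\le|D|\eta_n$. By Lemma A.2, on $\mathcal E$,

$$1+E_x\chi^2\bigl(\gamma_D^{\hat V}(\cdot|X)\,\|\,\gamma_D^V(\cdot|X)\bigr)\le e^{|D|\eta_n}\qquad\text{for all finite }D\text{ and all }x. \tag{13}$$

Here $\hat V$ is held fixed in $E_x$. Integrating over $x$ with respect to $P'$ proves (i).

For (ii), let $D$ be a cube of side $L\to\infty$. Changing the frame changes $\log\gamma_D^V$ and $\log\gamma_D^{\hat V}$ by $O(L^{d-1})$. The densities of $P_D$ and $\hat P_D$ are averages over frames. For every $x$, they therefore agree with $\gamma_D^V(\cdot|x)$ and $\gamma_D^{\hat V}(\cdot|x)$ up to factors $e^{O(L^{d-1})}$. By (13), some $x$ has $1+\chi^2\le e^{|D|\eta_n}$. Hence

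$$\mathrm{KL}(\hat P_D\|P_D)\le\log\bigl(1+\chi^2(\hat P_D\|P_D)\bigr)\le|D|\eta_n+O(L^{d-1}).$$

Finally, (12) gives $\|\hat V-V\|_\infty=o(1/\log n)$ on $\mathcal E$. Only finitely many $V_C$ are nonzero, and $\sum_TT^{-2d}<\infty$. The last claim follows from the Borel–Cantelli lemma. $\square$

PROOF OF THEOREM 5. Write $\kappa=\kappa(L,h)$, $\sigma=\sigma(L-2h)$, $\gamma=\gamma_D^V(\cdot|X)$ and $\hat\gamma=\gamma_D^{\hat V}(\cdot|X)$. Call the translate of $D^\circ$ inside a tile its *core*. The cores cover all but a fraction $2dh/L$ of the lattice.

Take a fresh copy of the field, and reveal the cores in a large cube one at a time. The earlier cores lie outside the current tile. By convexity, the conditional law of the current core is within total variation $\kappa$ of $P_{D^\circ}$ on average. Successive maximal couplings therefore give independent draws from $P_{D^\circ}$, each equal to the corresponding core with probability at least $1-\kappa$. Couple each of these draws optimally with the core of a synthesized tile. This shows that

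$$\bar d(\hat P^{(L)},P)\le 2dh/L+\kappa+\mathcal W,$$

where $\mathcal W$ is the transportation distance between $\hat\gamma^\circ$ and $P_{D^\circ}$, the cost being the fraction of differing pixels.

This cost is a lower semicontinuous metric. By the Kantorovich–Rubinstein theorem ([24], Theorem 1.14), $\mathcal W$ is the supremum of $\int f\,d\hat\gamma^\circ$ over functions $f$ that are 1-Lipschitz for the cost and have $\int f\,dP_{D^\circ}=0$. Such functions satisfy $|f|\le1$ and $\int f^2\,dP_{D^\circ}\le\sigma^2$. By the Cauchy–Schwarz inequality,

$$\Bigl(\int f\,d\hat\gamma^\circ\Bigr)^2\le\bigl(1+\chi^2(\hat\gamma\|\gamma)\bigr)\int f^2\,d\gamma^\circ\le\bigl(1+\chi^2(\hat\gamma\|\gamma)\bigr)\bigl(\sigma^2+\mathrm{TV}(\gamma^\circ,P_{D^\circ})\bigr).$$

The potential $\hat V$ and the event $\mathcal E$ depend only on pixels with first coordinate at most $T/4$. For large $T$, these lie outside $D^+$. Conditioning on the pixels outside $D^+$ and using (13), we get

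$$E\bigl[\mathbf 1_{\mathcal E}\bigl(1+\chi^2(\hat\gamma\|\gamma)\bigr)\bigr]\le e^{L^d\eta_n}.$$

A second application of the Cauchy–Schwarz inequality gives $E[\mathbf 1_{\mathcal E}\mathcal W]\le e^{L^d\eta_n/2}\sqrt{\sigma^2+\kappa}$. Off $\mathcal E$, we use $\mathcal W\le1$. This proves the general bound.

For the last statement, take $h=\lceil\log^2n\rceil$. Then $L^2\eta_n\le1$, the coefficient $\kappa$ decays faster than any power of $n$, and $1/L=O(\varepsilon_n\log^3n)$. $\square$
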